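\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Qq}{{\EuScript Q}}
\newcommand{\Rr}{{\EuScript R}}
\newcommand{\Ff}{{\EuScript F}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fin}{\hfill$\scriptstyle\blacksquare$}

\begin{document}

\title[A short proof of Nash uniformization]{A short proof of the Nash uniformization\\ of chessboard sets}
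\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone and Fernando proved that a closed chessboard set $\Ss$ is the image of a Nash manifold with corners, with as many connected components as $\Ss$, under a proper polynomial map that is a Nash diffeomorphism over the interior of $\Ss$. They also uniformized arbitrary chessboard sets by Nash quasi-manifolds with corners. Their proofs are inductions on drilling blow-ups.

We obtain both theorems from one construction, with no induction. Two blow-ups with finite centers join the pieces of the interior. We then adjoin finitely many explicit algebraic functions that vanish only outside the interior, apply Hironaka's theorem once to their product, and cut along the resulting divisor. As a by-product, the uniformizing map of a bounded chessboard set can be taken polynomial even when the set is not closed.
\end{abstract}

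\maketitle

\section{Introduction}\label{s1}

Resolution of singularities turns a closed semialgebraic set into one that is locally a union of orthants. This article concerns the further passage from a union of orthants to a single orthant. We start with the form of Hironaka's theorem that we use.

For a real algebraic set $W$ of dimension $d$, let $\Reg(W)$ be the set of its points that are non-singular in dimension $d$. Suppose that $W=\Reg(W)$. A {\em local equation} of a non-singular hypersurface of $W$ is a generator of its ideal in the ring of germs of regular functions at a point. A possibly empty algebraic subset of $W$ is a {\em normal-crossings divisor} if its irreducible components are non-singular hypersurfaces and, at each point, the local equations of the components through that point have independent differentials.

\begin{thm}[Hironaka]\label{hir}
Let $W$ be a real algebraic set whose irreducible components have dimension $d$, and let $h$ be a polynomial that vanishes identically on none of them. There are a non-singular real algebraic set $W'$ of pure dimension $d$ and a proper polynomial map $\beta:W'\to W$ such that:
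\begin{itemize}
\item[{\rm(i)}] $\beta$ is biregular over $\Reg(W)\setminus\{h=0\}$.
\item[{\rm(ii)}] $D:=\{h\circ\beta=0\}$ is a normal-crossings divisor, and $h\circ\beta$ is locally a unit times a monomial in local equations of the irreducible components of $D$.
\end{itemize}
\end{thm}

This is the resolution of $W$ followed by the principalization of $h$, see \cite[Main Thms.~I, II]{hi} or \cite[Ch.~3]{ko}. We may take $W'$ affine by \cite[Thm.~3.4.4]{bcr}, and $\beta$ polynomial by passing to its graph.

\subsection{Semialgebraic setting}
We follow the terminology of \cite{bcr,cf1}. Euclidean closures are denoted by $\cl(\cdot)$, and interiors relative to $V$ by $\Int_V(\cdot)$. {\em Nash} means semialgebraic and of class ${\mathcal C}^\infty$, which implies analytic. A {\em chart centered at $p$} is a Nash diffeomorphism of an open neighborhood of $p$ onto a cube $(-\varepsilon,\varepsilon)^d$ that sends $p$ to $0$.

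For a semialgebraic set $\Ss\subset\R^m$, the ring ${\mathcal N}(\Ss)$ consists of the restrictions to $\Ss$ of Nash functions on open semialgebraic neighborhoods of $\Ss$. The set $\Ss$ is {\em irreducible} when this ring is a domain, and its {\em irreducible components} are its maximal irreducible semialgebraic subsets \cite{fg}.

Let $V$ be the Zariski closure of $\Ss$. One calls $\Ss$ a $d$-dimensional {\em chessboard set} if $V$ is non-singular of pure dimension $d$ and $\Cc\subset\Ss\subset\cl(\Cc)$, where $\Cc$ is a union of connected components of $V\setminus Z$ for some normal-crossings divisor $Z\subset V$.

\subsection{Uniformization of closed chessboard sets}
Closed chessboard sets are the output of the desingularization of closed semialgebraic sets by Bierstone and Parusi\'nski \cite{bp}. Carbone and Fernando showed that one can go on to a Nash manifold with corners without changing the number of connected components.

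\begin{thm}[Closed chessboard sets, {\cite[Thm.~1.6]{cf1}}]\label{closed}
Let $\Ss\subset\R^m$ be a closed chessboard set of dimension $d$ with Zariski closure $V$, and put $\Rr:=\Ss\setminus\Int_V(\Ss)$. There are sets $\Qq\subset X\subset\R^n$ and a polynomial map $f:\R^n\to\R^m$ such that:
\begin{itemize}
\item[{\rm(i)}] $X$ is a non-singular real algebraic set of pure dimension $d$. It is compact if $V$ is compact.
\item[{\rm(ii)}] $\Qq$ is a $d$-dimensional Nash manifold with corners, closed in $X$, and the Zariski closure $Y$ of $\partial\Qq$ is a normal-crossings divisor of $X$. The sets $\Qq$ and $\Ss$ have equally many connected components and equally many irreducible components.
\item[{\rm(iii)}] $f$ restricts to proper surjections $X\to V$ and $\Qq\to\Ss$.
\item[{\rm(iv)}] $\Rr$ is closed, $\dim(\Rr)<d$, and $f$ restricts to a Nash diffeomorphism $\Qq\setminus f^{-1}(\Rr)\to\Ss\setminus\Rr$ of $d$-dimensional Nash manifolds.
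\end{itemize}
\end{thm}

\subsection{Uniformization of general chessboard sets}
When $\Ss$ is not closed, the model is a {\em Nash quasi-manifold with corners}. This is a Nash manifold with corners from which some boundary strata have been deleted (see \S\ref{corners}).

\begin{thm}[General chessboard sets, {\cite[Thm.~1.8]{cf1}}]\label{general}
Let $\Ss\subset\R^m$ be a chessboard set of dimension $d$ with Zariski closure $V$, and put $\Rr:=\Ss\setminus\Int_V(\Ss)$. There are sets $\Ss^\bullet\subset\Qq\subset X\subset\R^n$ and a Nash map $f$ such that:
\begin{itemize}
\item[{\rm(i)}] $X$ is a compact non-singular real algebraic set of pure dimension $d$.
\item[{\rm(ii)}] $\Ss^\bullet$ is a $d$-dimensional Nash quasi-manifold with corners, $\Qq=\cl(\Ss^\bullet)$ is a compact Nash manifold with corners, and the Zariski closure $Y$ of $\partial\Qq$ is a normal-crossings divisor of $X$. The sets $\Ss$, $\Ss^\bullet$ and $\Qq$ have equally many connected components and equally many irreducible components.
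\item[{\rm(iii)}] $f$ restricts to a proper surjection $\Ss^\bullet\to\Ss$. If $\Ss$ is bounded, $f$ is a polynomial map $\R^n\to\R^m$. Otherwise it is a regular map on a Zariski open neighborhood of $\Ss^\bullet$ in $\R^n$.
\item[{\rm(iv)}] $\Rr$ is closed in $\Ss$, $\dim(\Rr)<d$, and $f$ restricts to a Nash diffeomorphism $\Ss^\bullet\setminus f^{-1}(\Rr)\to\Ss\setminus\Rr$ of $d$-dimensional Nash manifolds.
\end{itemize}
\end{thm}

\begin{remark}
In \cite[Thm.~1.8]{cf1} the map is written as a Nash map $\R^n\to\R^m$. For bounded $\Ss$, item (iii) is stronger. For unbounded $\Ss$, no continuous map defined on all of $\R^n$ sends the bounded set $\Ss^\bullet$ onto $\Ss$. So $f$ has to be understood there as defined near $\Ss^\bullet$, in agreement with the proof in \cite{cf1}, which begins by embedding $\R^m$ in a projective space. If one drops compactness instead, Proposition \ref{common} gives a polynomial map for every $\Ss$.\fin
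\end{remark}

\subsection{Earlier work and the present method}
The only earlier proof of these theorems that we know is the original one, and the later articles \cite{cf2,cf3} build on \cite{cf1}. That proof first makes the regular locus connected by means of \cite[Thm.~8.4]{fe}. It then develops an algebraic theory of drilling blow-ups, defines a semicontinuous invariant that measures how far a point is from being a corner, and lowers this invariant by a double induction. The non-closed case takes six more steps, which include a resolution in each dimension, further drilling blow-ups and an algebraic approximation theorem.

The obstacle is that the Zariski closure of the boundary of $\Ss$ may run through the interior of $\Ss$, where we are not allowed to cut. We never form that Zariski closure. Instead we describe the boundary by continuous functions $h_j$ that are positive and Nash on the interior. On the Zariski closure of their graph these functions become coordinates, whose product does not vanish on the lifted interior. So we can resolve this product and cut along the whole of its zero set. The same resolution makes each $h_j$ a monomial, and this settles the non-closed case. Besides Theorem \ref{hir}, we use only textbook facts.

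\begin{example}
The maps we build need not be birational, and this freedom is the source of the simplification. Let $\Ss\subset\R^2\equiv\C$ be the union of the first three closed quadrants. Blowing up the origin replaces its reentrant corner by two \cite[Rmk.~1.5(ii)]{cf1}. On the other hand, the finite map $z\mapsto z^3$, with $\Qq$ the first closed quadrant, satisfies Theorem \ref{closed}.\fin
\end{example}

Several ingredients come from earlier work.
\begin{itemize}
\item The pattern of making a Nash manifold algebraic in the manner of Artin and Mazur \cite{am}, resolving, and cutting along a divisor is that of Shiota's compactification of Nash manifolds \cite[Thm.~VI.2.1]{sh}. See also Fichou and Shiota \cite[Prop.~4.9]{fs}.
\item The existence of functions like the $h_j$ is due to Mostowski \cite[Lem.~6]{mo}. We construct them as simple roots of monic polynomials, which makes the Artin--Mazur theorem unnecessary.
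\item Lemma \ref{cut} is the codimension one case of the oriented, or drilling, blow-up \cite{fe}, \cite[\S3]{cf1}.
\item Connecting the regular locus by blow-ups is Fernando's idea \cite[Thm.~8.4]{fe}, and the arc in Lemma \ref{bridge} is taken from the proof of \cite[Lem.~4.1]{cf1}.
\end{itemize}
What we need of each is proved below. Our contribution is the way they are combined, in particular the use of identity \eqref{key} to control the interior and all boundary strata at once.

\subsection{Structure of the article}
Section \ref{s2} contains conventions and two elementary lemmas. Section \ref{s3} gives the main construction, which applies to any open semialgebraic set of regular points. The chessboard hypothesis enters only in Section \ref{s4}, where we deal with connected components and prove Theorems \ref{closed} and \ref{general}.

\section{Preliminary results}\label{s2}

We use the following two facts. The {\em finiteness theorem} \cite[Thm.~2.7.2]{bcr} says that a closed semialgebraic subset of $\R^m$ is a finite union of {\em basic closed sets} $\{p_1\geq0,\ldots,p_k\geq0\}$, where the $p_i$ are polynomials. The {\em Jacobian criterion} \cite[Prop.~3.3.10]{bcr} says that a point $w$ of an algebraic set $W\subset\R^n$ is non-singular in dimension $d$ if and only if there are $n-d$ polynomials that vanish on $W$, have independent differentials at $w$, and define $W$ in a Euclidean neighborhood of $w$. Such a point lies on only one irreducible component of $W$, and that component has dimension $d$.

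\subsection{Nash manifolds with corners}\label{corners}
The Nash manifolds with corners that we construct are closed semialgebraic subsets $\Qq$ of a non-singular real algebraic set $X$, such that each $x\in\Qq$ is the center of a chart of $X$ in which $\Qq=\{x_1\geq0,\ldots,x_e\geq0\}$. The number $e\geq0$ is the {\em depth} of $x$. The points of depth $0$ form $\Int(\Qq)$, and the others form $\partial\Qq$. If the Zariski closure of $\partial\Qq$ is a normal-crossings divisor, each facet of $\Qq$ lies in a non-singular hypersurface. The corners are then divisorial \cite[Thm.~1.12]{fgr}, as the conventions of \cite{cf1} require.

The {\em strata} of $\Qq$ are the connected components of the sets of points of a fixed depth. The set of points of depth at least $e$ is a manifold exactly at the points of depth $e$, so these are the strata of \cite[\S5.1]{cf1}. A {\em Nash quasi-manifold with corners} with closure $\Qq$ is a union of strata that contains $\Int(\Qq)$.

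Each of the charts above meets $\Int(\Qq)$ in a connected set, so distinct connected components of $\Int(\Qq)$ have disjoint closures. Hence {\em every set between $\Int(\Qq)$ and $\Qq$ has as many connected components as $\Int(\Qq)$}.

\subsection{An equation for the orthant}
For $k\geq1$ and $a\in\R^k$ consider the polynomial
$$
P(t,a):=2(t+a_1)\cdots(t+a_k)-t^k,
$$
which is monic in $t$.

\begin{lem}\label{root}
There is a continuous function $\tau:\R^k\to[0,+\infty)$ with zero set $[0,+\infty)^k$ such that, outside this orthant, $\tau$ is Nash and $\tau(a)$ is a simple root of $P(\cdot,a)$.
\end{lem}
\begin{proof}
Let $a$ lie outside the orthant, so that $\mu:=-\min_ia_i>0$. For $t>\mu$ we have
$$
P(t,a)=t^k\big(2\exp(\gamma(1/t))-1\big),\quad\text{where}\quad\gamma(\lambda):=\sum_{i=1}^k\log(1+\lambda a_i).
$$
The function $\gamma$ is concave on $[0,1/\mu)$, vanishes at $0$ and tends to $-\infty$ at $1/\mu$. So it takes the value $-\log2$ exactly once, and its derivative there is negative. Thus $P(\cdot,a)$ has exactly one root $\tau(a)>\mu$, and this root is simple. By uniqueness and the implicit function theorem, $\tau$ is Nash outside the orthant. For $\lambda:=1/\tau(a)$ we get
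$$
\tfrac12=\prod_{i=1}^k(1+\lambda a_i)\geq(1-\lambda\mu)^k\geq1-k\lambda\mu,
$$
that is, $\tau(a)\leq2k\mu$. Hence $\tau$ extends continuously by $0$ to the orthant.
\end{proof}

\subsection{Cutting along a divisor}
On a suitable finite covering, the components of a divisor acquire global equations, and their signs single out one sheet.

\begin{lem}\label{cut}
Let $W$ be a non-singular real algebraic set of pure dimension $d$, and let $D\subset W$ be a normal-crossings divisor with irreducible components $D_1,\ldots,D_\ell$. There are a non-singular real algebraic set $X$ of pure dimension $d$, a proper polynomial map $\theta:X\to W$ that is a local diffeomorphism, and polynomial functions $s_1,\ldots,s_\ell$ on $X$ such that:
\begin{itemize}
\item[{\rm(i)}] Each $s_i$ is locally a unit times the pull-back of a local equation of $D_i$. In particular, $\theta^{-1}(D)=\{s_1\cdots s_\ell=0\}$ is a normal-crossings divisor.
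\item[{\rm(ii)}] $\theta$ maps $\Omega:=\{s_1>0,\ldots,s_\ell>0\}$ Nash diffeomorphically onto $W\setminus D$.
\end{itemize}
\end{lem}
\begin{proof}
Let $b_i:W\to\R^N$ be a polynomial map whose components generate the ideal of $D_i$. Each point of $W$ has a Zariski open neighborhood on which $b_i=x_iv_i$ for all $i$, where $x_i$ is a local equation of $D_i$ and $v_i$ is a nowhere zero regular map. The line $L_i(w):=\R v_i(w)$ does not depend on these choices, because it is continuous in $w$ and equals $\R b_i(w)$ outside $D_i$. Define
$$
X:=\{(w,u_1,\ldots,u_\ell)\in W\times(\sph^{N-1})^\ell:\ u_i\in L_i(w)\text{ for all }i\}.
$$
Let $\theta$ be the projection to $W$, and put $s_i:=\langle u_i,b_i(w)\rangle$.

Over each of the neighborhoods above, $X$ is Zariski closed, and the substitution $u_i=c_iv_i(w)$ identifies it biregularly with
$$
\{(w,c_1,\ldots,c_\ell):\ c_i^2\|v_i(w)\|^2=1\text{ for all }i\}.
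$$
So $X$ is a non-singular algebraic set, and $\theta$ is a $2^\ell$-sheeted covering and a local diffeomorphism. Moreover $s_i=x_i/c_i$, which gives (i). Over a point $w\notin D$, exactly one choice of the signs of the $c_i$ makes all the $s_i$ positive, which gives (ii).
\end{proof}

\section{Attaching corners to an open semialgebraic set}\label{s3}

The following result makes no assumption on the boundary of $M$.

\begin{thm}\label{main}
Let $V\subset\R^m$ be a real algebraic set of dimension $d$. Let $M\subset\Tt\subset V$ be semialgebraic sets, where $M$ is a non-empty open subset of $\Reg(V)$. There are a non-singular real algebraic set $X$ of pure dimension $d$, a proper polynomial map $g:X\to V$, and a $d$-dimensional Nash manifold with corners $\Qq$, closed in $X$, such that:
\begin{itemize}
\item[{\rm(i)}] $\Qq\cap g^{-1}(M)=\Int(\Qq)$, and $g$ maps this set Nash diffeomorphically onto $M$.
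\item[{\rm(ii)}] The Zariski closure of $\partial\Qq$ is a normal-crossings divisor of $X$.
\item[{\rm(iii)}] $\Qq\cap g^{-1}(\Tt)$ is a union of strata of $\Qq$.
\end{itemize}
\end{thm}
\begin{proof}
\noindent{\sc Step 1. An algebraic model.} Write $V\setminus M$ as a finite union of basic closed sets. Add to the list their intersections with $\{p\geq0\}$ and with $\{p\leq0\}$, for each polynomial $p$ in a fixed description of $\Tt$. We obtain basic closed sets $\Ff_1,\ldots,\Ff_r$ with union $V\setminus M$, and
\begin{equation}\label{member}
\text{whether $x\in V$ lies in $\Tt$ depends only on which $\Ff_j$ contain $x$.}
\end{equation}
Indeed, if no $\Ff_j$ contains $x$, then $x\in M\subset\Tt$. Otherwise the $\Ff_j$ that contain $x$ determine the sign of every $p(x)$.

Repeating inequalities if necessary, write $\Ff_j=q_j^{-1}([0,+\infty)^k)$ for polynomial maps $q_j:\R^m\to\R^k$. By Lemma \ref{root}, the function $h_j:=\tau\circ q_j$ is continuous on $V$, has zero set $\Ff_j$, and is Nash and positive on $M$. Let $W$ be the Zariski closure of the graph
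$$
\Gamma:=\{(x,h_1(x),\ldots,h_r(x)):\ x\in M\}\subset V\times\R^r,
$$
and let $t_1,\ldots,t_r$ be the coordinates of $\R^r$. The equations
$$
P(t_j,q_j(x))=0\qquad(j=1,\ldots,r)
$$
hold on $\Gamma$, hence on $W$. They are monic in the $t_j$, so the projection $\rho:W\to V$ is proper.

At a point of $\Gamma$ each $t_j$ is a simple root. Therefore these $r$ equations, together with $m-d$ equations of $V$ given by the Jacobian criterion, have independent differentials there. By the implicit function theorem their common zero set, which contains $W$, coincides with $\Gamma$ near the point. Thus {\em $\Gamma$ is an open subset of $\Reg(W)$}. Every irreducible component of $W$ meets $\Gamma$, so it has dimension $d$ and $t_1\cdots t_r$ does not vanish identically on it.

\smallskip
\noindent{\sc Step 2. Resolving and cutting.} Apply Theorem \ref{hir} to $W$ and $t_1\cdots t_r$ to get $\beta:W'\to W$ and $D$. Apply Lemma \ref{cut} to $D\subset W'$ to get $\theta:X\to W'$, the functions $s_i$ and the set $\Omega$. The polynomial map $g:=\rho\circ\beta\circ\theta$ is proper. We keep the name $t_j$ for the pull-back of $t_j$ to $X$. Then $t_1\cdots t_r$ is locally a unit times a monomial in the $s_i$, and
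$$
E:=\{t_1\cdots t_r=0\}=\{s_1\cdots s_\ell=0\}
$$
is a normal-crossings divisor of $X$.

As $\Gamma$ is open in $\Reg(W)\setminus\{t_1\cdots t_r=0\}$, we can lift it through $\beta$ and then through $\theta|_\Omega$. This gives a Nash diffeomorphism $\sigma$ of $M$ onto an open subset of $\Omega$, with $g\circ\sigma=\id_M$ and $t_j\circ\sigma=h_j$. Define
$$
\Qq:=\cl(\sigma(M))\subset\{s_1\geq0,\ldots,s_\ell\geq0\}.
$$

\smallskip
\noindent{\sc Step 3. The part of $\Qq$ over $M$.} The continuous functions $t_j$ and $h_j\circ g$ agree on $\sigma(M)$, hence on $\Qq$. Consequently
\begin{equation}\label{key}
\Qq\cap g^{-1}(\Ff_j)=\Qq\cap\{t_j=0\}\qquad(j=1,\ldots,r).
\end{equation}
Removing all these sets from $\Qq$, we get $\Qq\cap g^{-1}(M)=\Qq\setminus E=\Qq\cap\Omega$. On this set the map $\sigma\circ g$ is defined and continuous. It is the identity on the dense subset $\sigma(M)$, hence on the whole set. Therefore
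\begin{equation}\label{interior}
\sigma(M)=\Qq\cap g^{-1}(M)=\Qq\setminus E=\Qq\cap\Omega.
\end{equation}
In particular, $\sigma(M)$ is both open and closed in $\Omega$.

\smallskip
\noindent{\sc Step 4. Corners and strata.} Let $x\in\Qq$, and renumber so that $s_1,\ldots,s_e$ are the $s_i$ that vanish at $x$. Their differentials at $x$ are independent. So they are the first coordinates of a chart $B$ centered at $x$, on which we may assume that the other $s_i$ are positive. The set $\Omega\cap B=\{s_1>0,\ldots,s_e>0\}\cap B$ is connected and meets $\sigma(M)$, so it equals $\sigma(M)\cap B$. Taking closures in $B$ gives
$$
\Qq\cap B=\{s_1\geq0,\ldots,s_e\geq0\}\cap B.
$$
Thus $\Qq$ is a Nash manifold with corners and $\partial\Qq=\Qq\cap E$. Now (i) follows from \eqref{interior}. The set $\partial\Qq$ is empty or of pure dimension $d-1$, so its Zariski closure is a union of irreducible components of $E$. This proves (ii).

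The germ of $t_1\cdots t_r$ at $x$ is a unit times a monomial in $s_1,\ldots,s_e$. By unique factorization of analytic germs, so is the germ of each $t_j$. Near $x$, the stratum through $x$ is $\{s_1=\cdots=s_e=0\}$, and on it $t_j$ vanishes either everywhere or nowhere near $x$. Strata are connected, so each stratum is contained in $\{t_j=0\}$ or disjoint from it. By \eqref{key} and \eqref{member}, each stratum is contained in $g^{-1}(\Tt)$ or disjoint from it. This proves (iii).
\end{proof}

\section{Nash uniformization of chessboard sets}\label{s4}

Let $V\subset\R^m$ be a real algebraic set of dimension $d$, let $\Ss\subset\Reg(V)$ be a non-empty semialgebraic set, and put $U:=\Int_V(\Ss)$. We only need the following property of the pair $(V,\Ss)$.
\begin{itemize}
\item[$(*)$] {\em $U$ is dense in $\Ss$, and each $p\in\Ss$ is the center of a chart of $V$ such that every connected component of $U$ whose closure contains $p$ contains an open orthant of the chart.}
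\end{itemize}

A chessboard set and its Zariski closure satisfy $(*)$. Indeed, $\Cc\subset U$ is dense in $\Ss$. Take a chart centered at $p$ in which $Z$ is a possibly empty union of coordinate hyperplanes. A component of $U$ whose closure contains $p$ meets $\Cc$ inside some open orthant. That orthant is connected and misses $Z$, so it lies in $\Cc$, and hence in the component.

\subsection{Connecting the interior}
The set $U$ may have more connected components than $\Ss$, as happens for $\Ss=\{x_1x_2\geq0\}\subset\R^2$. Two blow-ups correct this.

\begin{lem}\label{bridge}
Assume $(*)$. There are a real algebraic set $V'$ of dimension $d$ and a proper polynomial map $\pi:V'\to V$ such that:
\begin{itemize}
\item[{\rm(i)}] $\pi$ is biregular over the complement of a finite set $A\subset\Ss\setminus U$, and $\pi^{-1}(\Ss)\subset\Reg(V')$.
\item[{\rm(ii)}] $M:=\Int_{V'}(\pi^{-1}(\Ss))$ has as many connected components as $\Ss$.
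\end{itemize}
\end{lem}
\begin{proof}
Let $U_1,\ldots,U_N$ be the connected components of $U$. For each pair $i<j$ such that $\Ss\cap\cl(U_i)\cap\cl(U_j)$ is non-empty, choose a point $p$ in this intersection. The chosen points form a finite set $A\subset\Ss\setminus U$.

Fix such a pair and its point $p$. After permuting the coordinates of the chart given by $(*)$ and changing their signs, we have for some $k\geq1$
$$
\{x_1,\ldots,x_d>0\}\subset U_i,\qquad\{x_1,\ldots,x_k<0,\ x_{k+1},\ldots,x_d>0\}\subset U_j.
$$
Let $\alpha(t):=(t,\ldots,t,t^2,\ldots,t^2)$, with $k$ entries equal to $t$. The functions $z_1:=x_1$ and $z_\nu:=x_\nu-\alpha_\nu(x_1)$ for $\nu\geq2$ are again coordinates at $p$. The blow-up of $V$ with center $A$ has a chart with coordinates $(t,y)\in\R\times\R^{d-1}$ in which it is given by $z=(t,ty)$. Let $p'$ be the center of this chart.

Now blow up the finite set of all the points $p'$, one for each pair, and let $\pi:V'\to V$ be the composition of the two blow-ups. Both centers consist of regular points, so (i) holds \cite[\S3.5]{bcr}.

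For our fixed pair, $V'$ has a chart, centered at a point $p''$, in which $\pi$ is given by $z=(t,t^2y)$. In the original coordinates this reads
$$
\pi(t,y)=\big(t,\ t(1+ty_2),\ldots,t(1+ty_k),\ t^2(1+y_{k+1}),\ldots,t^2(1+y_d)\big).
$$
For small $(t,y)$ this point lies in $U_i$ if $t>0$, equals $p$ if $t=0$, and lies in $U_j$ if $t<0$. In all three cases it lies in $\Ss$. Hence
\begin{equation}\label{meet}
p''\in M\cap\cl(\pi^{-1}(U_i))\cap\cl(\pi^{-1}(U_j)).
\end{equation}

By (i), each $\pi^{-1}(U_i)$ is connected and $M\setminus\pi^{-1}(A)=\pi^{-1}(U)$. The exceptional set $\pi^{-1}(A)$ is nowhere dense, so $\pi^{-1}(U)$ is dense in $M$. We therefore have two finite coverings by non-empty, connected, relatively closed sets:
$$
\Ss=\bigcup_{i=1}^N\big(\Ss\cap\cl(U_i)\big),\qquad M=\bigcup_{i=1}^N\big(M\cap\cl(\pi^{-1}(U_i))\big).
$$
If two members of the first covering meet, so do the corresponding members of the second, by \eqref{meet}. The converse holds because $\pi$ is continuous and $\pi(M)\subset\Ss$. The two coverings thus have the same intersection graph, which proves (ii).
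\end{proof}

\subsection{The uniformizing map}
We now combine Lemma \ref{bridge} with Theorem \ref{main}.

\begin{prop}\label{common}
Assume $(*)$ and put $\Rr:=\Ss\setminus U$. There are a non-singular real algebraic set $X\subset\R^n$ of pure dimension $d$, a $d$-dimensional Nash manifold with corners $\Qq$, closed in $X$, and a polynomial map $f:\R^n\to\R^m$ such that, with $\Ss^\bullet:=\Qq\cap f^{-1}(\Ss)$:
\begin{itemize}
\item[{\rm(i)}] $\Ss^\bullet$ is a Nash quasi-manifold with corners with closure $\Qq$, and the Zariski closure of $\partial\Qq$ is a normal-crossings divisor of $X$.
\item[{\rm(ii)}] $f$ restricts to a proper map $X\to V$ and to a proper surjection $\Ss^\bullet\to\Ss$.
\item[{\rm(iii)}] $\Rr$ is closed in $\Ss$, $\dim(\Rr)<d$, and $f$ restricts to a Nash diffeomorphism $\Ss^\bullet\setminus f^{-1}(\Rr)\to U$ of $d$-dimensional Nash manifolds.
\item[{\rm(iv)}] The sets $\Ss$, $\Ss^\bullet$ and $\Qq$ have equally many connected components, and these are also their irreducible components.
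\end{itemize}
\end{prop}
\begin{proof}
Take $\pi:V'\to V$ and $M$ from Lemma \ref{bridge}. Apply Theorem \ref{main} to $M\subset\Tt:=\pi^{-1}(\Ss)\subset V'$ to get $X$, $\Qq$ and $g$. Let $f$ be a polynomial extension of $\pi\circ g$ to $\R^n$. It is proper on $X$.

(i) This follows from Theorem \ref{main}, because $\Ss^\bullet=\Qq\cap g^{-1}(\Tt)$.

(ii) The set $f(\Qq)$ is closed and contains $\pi(M)\supset U$, so it contains $\Ss$. Thus $\Ss^\bullet\to\Ss$ is surjective. It is proper because it is the restriction of the proper map $f|_\Qq$ to the full inverse image of $\Ss$.

(iii) The set $\Rr$ is closed in $\Ss$ and lies in $\cl(U)\setminus U$, which has dimension less than $d$ \cite[Prop.~2.8.13]{bcr}. As $\pi^{-1}(U)$ is an open subset of $M$, Theorem \ref{main}(i) shows that $\Ss^\bullet\setminus f^{-1}(\Rr)=\Qq\cap g^{-1}(\pi^{-1}(U))$ is open in $\Int(\Qq)$ and that $g$ maps it Nash diffeomorphically onto $\pi^{-1}(U)$. In turn, $\pi$ maps $\pi^{-1}(U)$ Nash diffeomorphically onto $U$.

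(iv) By \S\ref{corners}, the sets $\Ss^\bullet$ and $\Qq$ have as many connected components as $\Int(\Qq)\cong M$, and hence as many as $\Ss$. Each connected component of $\Ss^\bullet$ or $\Qq$ contains a dense connected Nash manifold, so it is irreducible by the identity principle. Since $\Ss^\bullet\to\Ss$ is surjective and the numbers of components agree, each connected component $\Ss_i$ of $\Ss$ is the image of a connected component $\Ss_i^\bullet$ of $\Ss^\bullet$. Composition with $f$ embeds ${\mathcal N}(\Ss_i)$ in the domain ${\mathcal N}(\Ss_i^\bullet)$, so $\Ss_i$ is irreducible too. Finally, every irreducible set is connected, because a disconnected semialgebraic set carries an idempotent Nash function other than $0$ and $1$. So in all three sets the maximal irreducible subsets are the connected components.
\end{proof}

\subsection{Closed chessboard sets}

\begin{proof}[Proof of Theorem {\em\ref{closed}}]
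Apply Proposition \ref{common} to $(V,\Ss)$. As $\Ss$ is closed, so is $\Ss^\bullet$, and thus $\Ss^\bullet=\Qq$. To ensure that $f(X)=V$, add to $X$ a disjoint copy of the non-singular set $V$. Explicitly, replace $X$ by
$$
(X\times\{0\}\times\{0\})\cup(\{0\}\times V\times\{1\})\subset\R^n\times\R^m\times\R
$$
and $f$ by $(x,v,\lambda)\mapsto(1-\lambda)f(x)+v$, keeping $\Qq$ in the first piece. The other properties are unaffected. Since $X\to V$ is proper, $X$ is compact whenever $V$ is.
\end{proof}

\subsection{General chessboard sets}

\begin{proof}[Proof of Theorem {\em\ref{general}}]
Proposition \ref{common} gives everything except compactness, so we first move $\Ss$ into a sphere of $\R^m\times\R$.

\smallskip
\noindent{\sc Case 1.} If $\Ss$ is bounded, choose $c$ with $\Ss\subset\{\|x\|<c\}$. Put
$$
V^*:=\{(x,y)\in V\times\R:\ \|x\|^2+y^2=c^2\},
$$
and let $\varphi(x):=(x,\sqrt{c^2-\|x\|^2})$ and $\psi(x,y):=x$.

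\smallskip
\noindent{\sc Case 2.} If $\Ss$ is unbounded, let $\psi(x,y):=x/(1-y)$. Its restriction to $\sph^m\setminus\{(0,1)\}$ is the stereographic projection, which has a regular inverse $\varphi$. Put $V^*:=\varphi(V)\cup\{(0,1)\}$.

\smallskip
In both cases $V^*$ is a compact real algebraic set of dimension $d$. The map $\varphi$ sends an open neighborhood of $\Ss$ in $V$ Nash diffeomorphically onto an open subset of $\Reg(V^*)$, with inverse $\psi$. Hence $(V^*,\varphi(\Ss))$ satisfies $(*)$, and $\Int_{V^*}(\varphi(\Ss))=\varphi(\Int_V(\Ss))$.

Proposition \ref{common}, applied to this pair, provides $\Ss^\bullet\subset\Qq\subset X$ and a polynomial map $f^*:\R^n\to\R^{m+1}$. As $f^*|_X:X\to V^*$ is proper, $X$ and $\Qq$ are compact. The map $f:=\psi\circ f^*$ is polynomial in Case~1. In Case~2 it is regular on the Zariski open set $\{f^*_{m+1}\neq1\}$, which contains $\Ss^\bullet$. The remaining assertions carry over from $f^*$ to $f$ through the Nash diffeomorphism $\psi$.
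\end{proof}

\begin{thebibliography}{BCR}

\bibitem[AM]{am} M. Artin, B. Mazur: On periodic points. {\em Ann. of Math.} (2) {\bf81} (1965), 82--99.

\bibitem[BP]{bp} E. Bierstone, A. Parusi\'nski: Global smoothing of a subanalytic set. {\em Duke Math. J.} {\bf167} (2018), 3115--3128.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry. {\em Ergeb. Math. Grenzgeb.} (3) {\bf36}, Springer, Berlin (1998).

\bibitem[CF1]{cf1} A. Carbone, J.F. Fernando: Nash uniformization of chessboard sets by Nash manifolds with corners. {\tt arXiv:2306.08093} (numbering of the version dated July 2026).

\bibitem[CF2]{cf2} A. Carbone, J.F. Fernando: Applications of the Nash double of a Nash manifold with corners. {\tt arXiv:2601.18515}.

\bibitem[CF3]{cf3} A. Carbone, J.F. Fernando: Nash approximation of differentiable semialgebraic maps. {\tt arXiv:2601.13164}.

\bibitem[Fe]{fe} J.F. Fernando: On Nash images of Euclidean spaces. {\em Adv. Math.} {\bf331} (2018), 627--719.

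\bibitem[FG]{fg} J.F. Fernando, J.M. Gamboa: On the irreducible components of a semialgebraic set. {\em Internat. J. Math.} {\bf23} (2012), 1250031.

\bibitem[FGR]{fgr} J.F. Fernando, J.M. Gamboa, J.M. Ruiz: Finiteness problems on Nash manifolds and Nash sets. {\em J. Eur. Math. Soc.} {\bf16} (2014), 537--570.

\bibitem[FS]{fs} G. Fichou, M. Shiota: Analytic equivalence of normal crossing functions on a real analytic manifold. {\tt arXiv:0811.4569}.

\bibitem[Hi]{hi} H. Hironaka: Resolution of singularities of an algebraic variety over a field of characteristic zero I, II. {\em Ann. of Math.} (2) {\bf79} (1964), 109--203, 205--326.

\bibitem[Ko]{ko} J. Koll\'ar: Lectures on resolution of singularities. {\em Ann. of Math. Stud.} {\bf166}, Princeton University Press (2007).

\bibitem[Mo]{mo} T. Mostowski: Some properties of the ring of Nash functions. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf3} (1976), 245--266.

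\bibitem[Sh]{sh} M. Shiota: Nash manifolds. {\em Lecture Notes in Math.} {\bf1269}, Springer, Berlin (1987).

\end{thebibliography}

\end{document}
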